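\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\vac}{\mathbf 1}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pf}{\noindent{\bf Proof:} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Representations of corner vertex algebras]{Representations of corner vertex
algebras and of $W_{1+\infty}$ with negative integer central charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible modules of the corner vertex algebras $Y_{0,M,N}$, defined
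by free fields, for all $M$, $N$ and all values of the coupling parameter. The answer
is the one proposed by Proch\'azka and Rap\v c\'ak. The proof rests on an explicit
family of null vectors built from Jack polynomials. When the parameter is not a
negative rational number, these vectors also determine Zhu's algebra and the
$C_2$--algebra. We then find Zhu's algebra and all irreducible modules of the simple
vertex algebra $W_{1+\infty,-N}$. This solves a problem of Kac and Radul, and shows
that the list conjectured by Adamovi\'c is incomplete for every $N\ge2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cW(\nu)$ be the vertex algebra obtained from the principal $W$--algebra of
$\mathfrak{gl}_q$ by replacing the rank $q$ with a complex number $\nu$ (cf.
\cite{L2,P1}). It has one generator in each conformal weight $1,2,3,\dots$, and it
depends on a second parameter $\theta\in\C\setminus\{0,1\}$. Its highest weights are
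formal series $\psi(\tau)=1+\nu\tau^{-1}+\cdots$. For special values of $\nu$ it has
proper quotients, the corner vertex algebras $Y_{L,M,N}$ of Gaiotto and Rap\v c\'ak
\cite{GR1}. They act on the cohomology of moduli spaces of spiked instantons
\cite{RSYZ}, and those with one vanishing label are the subject of the trialities of
\cite{CL}. The algebra $Y_{0,M,N}$ occurs for $\nu=N-\theta M$. We use its definition
by free fields, as in \cite{PR,RSYZ}.

The first question about such a quotient is which highest weights survive in it.
Proch\'azka and Rap\v c\'ak \cite{PR} proposed that they are parametrized by the
highest weights of Fock modules, and supported this by computations for small labels.
If $MN=0$, the algebra is a principal $W$--algebra and the answer is classical. For
generic $\theta$ and up to a Heisenberg factor, $Y_{0,1,1}$ is the algebra $W_3$ with
$c=-2$, treated by Wang \cite{W}, and $Y_{0,1,2}$ is the parafermion algebra of
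$\mathfrak{sl}_2$, recently treated at all levels by Adamovi\'c and Wang \cite{AW}. We
know of no classification for general $M$ and $N$. The first relation appears in weight
$(M+1)(N+1)$, so direct computation soon becomes impossible.

We prove that for all $M$, $N$ and $\theta$ the highest weights of the irreducible
$Y_{0,M,N}$--modules are exactly the rational functions
\[
\psi(\tau)=\prod_{i=1}^{N}\frac{\tau-b_i+1}{\tau-b_i}\
\prod_{i=N+1}^{N+M}\frac{\tau-b_i-\theta}{\tau-b_i},\qquad b_i\in\C
\]
(Theorem \ref{main}). If $\theta$ is not a negative rational number, we also show that
the $C_2$--algebra is the algebra of deformed Newton sums of Sergeev and Veselov
\cite{SV}, and that Zhu's algebra is its shifted version (Corollary \ref{zhuY}).

An older problem of the same kind concerns the simple vertex algebra $W_{1+\infty,c}$
associated to the Lie algebra of differential operators on the circle. For
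$c\notin\Z$ there is no restriction on highest weights, and positive integers $c$ were
treated in \cite{FKRW}. Kac and Radul \cite{KR} raised the classification problem for
$c=-N$. Wang \cite{W} solved it for $N=1$. Adamovi\'c \cite{A1} constructed a family of
modules with $2N$ parameters and conjectured that it is complete, and Linshaw \cite{L1}
showed that the irreducible modules form a closed subvariety of $\C^{N^2+2N}$. We
determine Zhu's algebra and all irreducible modules for every $N$ (Proposition
\ref{zhuW} and Theorem \ref{mainW}). For $N\ge2$ there are irreducible modules outside
the family of \cite{A1}.

Our method is the one which Adamovi\'c and Per\v se \cite{AP} applied to non-rational
affine vertex algebras, starting from the determinants of \cite{A2}. One writes down
null vectors explicitly, takes their images in Zhu's algebra, checks that no equation
has been missed, and solves the resulting polynomial system. For $W_{1+\infty,-N}$ the
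null vectors are again determinants, namely those of \cite{L1}. For $Y_{0,M,N}$ the
determinants have to be deformed, in the way that Schur functions are deformed to Jack
polynomials. The main new step is a linear map $f\mapsto v_f$ from symmetric functions
to $\cW(\nu)$ which turns every relation between deformed Newton sums into a null vector.

Several known ideas enter this construction. Jack polynomials describe singular vectors
in Fock modules \cite{AMOS,MY}, and were used to compute Zhu's algebras of Virasoro
minimal models in \cite{RW}. The link between products of Miura operators and the
Calogero system comes from \cite{GR2}. The operators $X_j$ of Section \ref{sym} are
familiar from \cite{ScV}, and super Macdonald polynomials appear in correlation
functions of the deformed corner algebras \cite{CSW}.

We write $\Z_+=\{0,1,2,\dots\}$ and $\N=\{1,2,\dots\}$. All modules are
$\Z_+$--graded weak modules.

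\section{Vertex algebras associated to the Miura transformation}\label{miura}

Let $V$ be a $\Z_+$--graded vertex algebra with translation operator $D$. Its
$C_2$--algebra is $R(V)=V/V_{(-2)}V$. Zhu's algebra $A(V)$ is an associative algebra
which is a quotient space of $V$, and whose irreducible modules correspond bijectively
to the irreducible $V$--modules \cite{Z}. The classes of homogeneous vectors satisfy
\begin{equation}\label{zhu}
[Da]=-\wt(a)[a],\qquad
[a_{(-1)}b]=[a]*[b]-\sum_{j\ge1}\binom{\wt a}{j}[a_{(j-1)}b].
\end{equation}
If $A(V)$ is commutative and of countable dimension, its irreducible modules are its
characters.

The objects introduced in the rest of this section are known (cf. \cite{L2,P1,PR}). We
construct them in full because we need their polynomial dependence on the parameters.

Let $\theta\in\C\setminus\{0,1\}$ and $\beta=\theta(\theta-1)$. Denote by
$\cH(\kappa)=\C[J(-1),J(-2),\dots]$ the Heisenberg vertex algebra on which $J(k)$ acts
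as $\kappa k\,\partial/\partial J(-k)$ for $k\in\N$. For $q\in\N$ let
$\cH_q=\cH(\beta)^{\otimes q}$, with generators $J_1,\dots,J_q$. Define vectors
$U_k\in\cH_q$ of weight $k$ by
\begin{equation}\label{L}
L(z)=(\partial+J_q(z))\cdots(\partial+J_1(z))=\sum_{k\ge0}U_k(z)\partial^{q-k}.
\end{equation}
A \emph{PBW monomial} is a vector
$(U_{k_1})_{(-m_1-1)}\cdots(U_{k_l})_{(-m_l-1)}\vac$, where the pairs
$(k_j,m_j)\in\N\times\Z_+$ decrease weakly in the lexicographic order. The span $W_q$ of
the PBW monomials is a vertex subalgebra of $\cH_q$. It is the principal $W$--algebra of
$\mathfrak{gl}_q$ of level $-q+\theta/(\theta-1)$ (cf. \cite{AM,FL}).

Consider a family of vectors $w_q\in\cH_q$ of a fixed weight $d$, depending on $q$ and
$\theta$. Call it \emph{polynomial} if, for any nonconstant monomials
$F_1,\dots,F_l$ $(l\ge0)$ in the variables $J(-k)$, the coefficient of
$F_1(J_{i_1})\cdots F_l(J_{i_l})$ in $w_q$, for $1\le i_1<\dots<i_l\le q$, is a
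polynomial in $i_1,\dots,i_l,q,\theta$.

\begin{lemma}\label{poly}
{\rm(1)} The families $U_k$ are polynomial, and all products $w_{(j)}w'$ of polynomial
families are polynomial.

{\rm(2)} Let $w$ be a polynomial family of weight $d$ such that $w_q\in W_q$ whenever
$\theta\notin\Q$. For $q\ge d$, the vector $w_q$ has a unique expansion in the PBW
monomials of weight $d$, and its coefficients are polynomials in $q$ and $\theta$.
\end{lemma}
\pf (1) By the Leibniz rule, the coefficients of $U_k$ are constant multiples of
products of binomial coefficients, whose upper entries are affine functions of $q$ and
the indices.

A product of two monomials involves only indices which occur in one of them. It depends
only on the relative order of these indices, and polynomially on $\beta$. So a
coefficient of $w_{(j)}w'$ is a finite sum of terms, in each of which a polynomial is
summed over the positions of the indices that have disappeared. The sum of a polynomial
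over $i<j_1<\dots<j_h<i'$ is polynomial in $i$ and $i'$ for all $i<i'$. This proves (1).

(2) Compare monomials first by total degree, then lexicographically by their degrees in
$J_1,J_2,\dots$, then lexicographically by their weights in $J_q,J_{q-1},\dots$, and
break ties by a fixed monomial order. The leading term of $D^mU_k/m!$ is
\[
J_1(-1)\cdots J_{k-1}(-1)J_k(-m-1).
\]
These monomials are algebraically independent, and leading terms multiply under normally
ordered products. So the PBW monomials of weight $d$ have distinct leading terms, which
do not depend on $q\ge d$. The expansion of $w_q$ is therefore found by inverting a
unitriangular matrix with polynomial entries. It holds for $\theta\notin\Q$, and hence
for all $\theta$. \qed

\medskip
Thus the structure constants of $W_q$ in the PBW basis are polynomials in $q$ and
$\theta$ for large $q$. Replacing $q$ by a variable $\nu$, we get a vertex algebra $\cW$
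over $\C[\nu,\theta]$ with the PBW monomials as a basis. Indeed, each instance of an
axiom is a polynomial identity which holds for all large integers $\nu$. We call this
kind of argument \emph{interpolation}. The specialization of $\cW$ at complex values of
$\nu$ and $\theta$ is denoted by $\cW(\nu)$. We put
$L(z)=\sum_{k\ge0}U_k(z)\partial^{\nu-k}$, a formal pseudodifferential operator.

\begin{proposition}\label{homs}
{\rm(1)} For $a_1,\dots,a_n\in\C$ there is a homomorphism
\[
\delta:\cW(a_1+\dots+a_n)\to\cW(a_1)\otimes\dots\otimes\cW(a_n),\qquad
L(z)\mapsto L_n(z)\cdots L_1(z).
\]
Its matrix in the PBW bases is polynomial in $a_1,\dots,a_n,\theta$.

{\rm(2)} For $a\in\{1,-\theta\}$ there is a homomorphism
$\rho_a:\cW(a)\to\cH(\beta/a)$ such that $U_1\mapsto aJ(-1)\vac$ and
\[
L(z)\vac\mapsto E^{-1}\partial^aE,\qquad E=\exp\sum_{k\ge1}J(-k)z^k/k .
\]
\end{proposition}
\pf (1) For $a_i\in\N$, grouping the factors of (\ref{L}) gives an inclusion of
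$W_{a_1+\dots+a_n}$ in $W_{a_1}\otimes\dots\otimes W_{a_n}$. By the Leibniz rule the
image of $U_k$ has polynomial coefficients. By Lemma \ref{poly} the same holds for each
PBW monomial when the $a_i$ are large. Now interpolate.

(2) In $\cH_q$ the vector
$\omega=\beta^{-1}\left(\frac12(U_1)_{(-1)}U_1-U_2+\frac{q-1}2DU_1\right)$ equals
\[
\beta^{-1}\sum_i\Big(\tfrac12J_i(-1)^2+\big(i-\tfrac{q+1}2\big)J_i(-2)\Big).
\]
It is a conformal vector of central charge $q-(q^3-q)/\beta$. The vector $U_1$ is
primary, its zero mode vanishes, and it generates $\cH(q\beta)$. By interpolation all
this holds in $\cW(a)$, with $a$ in place of $q$. Hence
$\cW(a)=\cH(\beta/a)\otimes\mathcal C$, where the first factor is generated by $U_1/a$,
and its commutant $\mathcal C$ has a conformal vector $\omega'$ of central charge
\[
(a-1)\big(1-a(a+1)/\beta\big)=0.
\]
Counting dimensions gives $\mathcal C_0=\C\vac$, $\mathcal C_1=0$ and
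$\mathcal C_2=\C\omega'$. By \cite{Li}, $\mathcal C$ has an invariant bilinear form with
$(\vac,\vac)=1$. Its radical is a proper ideal, and it contains $\omega'$ because
$(\omega',\omega')=0$. So the radical is $\mathcal C_{>0}$, and the quotient map
$\mathcal C\to\C$ defines $\rho_a$.

For $k\in\N$ the mode $(U_1)_{(k)}$ acts on $\cH_q$ as
$\beta k\sum_i\partial/\partial J_i(-k)$. Thus (\ref{L}) gives
$(U_1)_{(k)}L(z)\vac=\beta[L(z)\vac,z^k]$, and this identity interpolates to $\cW(a)$.
On $\cH(\beta/a)$ the same mode acts as $\beta k\,\partial/\partial J(-k)$. So
$X=\rho_a(L(z)\vac)$ satisfies $k\,\partial X/\partial J(-k)=[X,z^k]$ and
$X|_{J=0}=\partial^a$. The only solution is $E^{-1}\partial^aE$. \qed

\medskip
Fix $M,N\in\Z_+$ with $n=M+N\ge1$, and a sequence $a_1,\dots,a_n$ made of $N$ entries
$1$ and $M$ entries $-\theta$, in any order. Put $\nu_i=a_1+\dots+a_i$, so that
$\nu_0=0$ and $\nu_n=N-\theta M$. The \emph{corner vertex algebra} $Y=Y_{0,M,N}$ is the
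image of
\[
\Phi=(\rho_{a_1}\otimes\dots\otimes\rho_{a_n})\,\delta:\
\cW(N-\theta M)\to\cH=\cH(\beta/a_1)\otimes\dots\otimes\cH(\beta/a_n).
\]
In other words, it is generated by the coefficients of the normally ordered operator
$(\partial+J_n)^{a_n}\cdots(\partial+J_1)^{a_1}$. This is the definition of \cite{PR},
whose parameters are $(h_1:h_2:h_3)=(\theta-1:-\theta:1)$. The condition
$\theta\ne0,1$ says that $h_1h_2h_3\ne0$.

\section{Symmetric functions}\label{sym}

Let $\Lambda$ be the algebra of symmetric functions in $z_1,z_2,\dots$, with the usual
elements $e_\lambda$, $m_\lambda$, $p_k$. Define a bilinear pairing by
$\langle e_\lambda,m_\mu\rangle=\delta_{\lambda\mu}$. Call $\theta$ \emph{regular} if
it is not a negative rational number. In that case the Jack polynomials $P_\lambda$
with parameter $1/\theta$ form a basis of $\Lambda$. The \emph{content} of the box in
row $i$ and column $j$ is $c(i,j)=j-1-\theta(i-1)$.

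We use the following facts (cf. \cite[Chapter VI]{Mac} and \cite{St}).

\smallskip\noindent(J1) The operators
\[
\frac12\sum_iz_i^2\partial_i^2+\theta\sum_{i\ne j}\frac{z_i^2}{z_i-z_j}\partial_i
-\theta(r-1)\sum_iz_i\partial_i
\]
in $r$ variables define an operator $\mathcal D$ on $\Lambda$, and
$\mathcal DP_\lambda=\big(\sum_{\square\in\lambda}c(\square)\big)P_\lambda$.

\smallskip\noindent(J2) Let $\sum_kg_ky^k=\prod_j(1-yz_j)^{-\theta}$. For regular
$\theta$, the coefficient of $P_\lambda$ in $e_kP_\mu$ (resp.\ $g_kP_\mu$) is nonzero
exactly when $\lambda/\mu$ is a vertical (resp.\ horizontal) strip of size $k$.

\smallskip\noindent(J3) In $r$ variables, $e_rP_\lambda=P_{\lambda+(1^r)}$. With
$\Omega=\prod_{i<j}(z_i-z_j)$, the Sekiguchi operator
$\Omega^{-1}\det\big(z_i^{r-j}(z_i\partial_i+\theta(r-j))\big)$ acts on $P_\lambda$ by
the scalar $\prod_{i=1}^r(\lambda_i+\theta(r-i))$.

\smallskip
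Let $X_0$ be multiplication by $p_1$, and let $X_{j+1}=[\mathcal D,X_j]$. From (J1) one
finds $X_1=\sum_iz_i^2\partial_i$. For $s\in\C$ and $k\in\N$ define
\[
p_k(s)=\frac1{(k-1)!}\,\ad(X_2-sX_1)^{k-1}(X_1-sX_0).
\]
This operator raises degrees by $k$, and its matrix in the basis $m_\lambda$ is
polynomial in $s$ and $\theta$. For regular $\theta$ we also put
$C_sP_\lambda=\prod_{\square\in\lambda}(c(\square)-s)\,P_\lambda$.

\begin{lemma}\label{content}
Let $\theta$ be regular and write $p_kP_\mu=\sum_\lambda\pi_{\lambda\mu}P_\lambda$. Then
only $\lambda\supset\mu$ occur, and
\[
p_k(s)P_\mu=\sum_\lambda\pi_{\lambda\mu}\prod_{\square\in\lambda/\mu}(c(\square)-s)\,P_\lambda .
\]
In particular $p_k(s)C_s=C_sp_k$. For all $\theta$ and $s$, the operators $p_k(s)$,
$k\in\N$, commute.
\end{lemma}
\pf By (J2), $X_0$ adds one box $\square$ to a diagram. By (J1), $X_j$ has the same
matrix entries multiplied by $c(\square)^j$. Since $[X_1,p_k]=kp_{k+1}$, we have
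$p_k=\ad(X_1)^{k-1}X_0/(k-1)!$. Replacing $X_j$ by $X_{j+1}-sX_j$ in this expression
introduces the factor $c(\square)-s$ for each added box. This proves the formula.
Commutativity follows when $\theta$ is regular and $C_s$ is invertible, and it is a
polynomial identity in $s$ and $\theta$. \qed

\medskip
Define a homomorphism $\phi:\Lambda\to\C[x_1,\dots,x_n]$ by
\[
\phi(p_k)=\sum_{i=1}^na_ix_i^k,\qquad\mbox{that is,}\qquad
\sum_k\phi(e_k)y^k=\prod_{i=1}^n(1+x_iy)^{a_i}.
\]
The polynomials $\phi(p_k)$ are the deformed Newton sums. The next lemma is a form of a
theorem of Sergeev and Veselov \cite{SV}.

\begin{lemma}\label{hook}
Let $\theta$ be regular, and let $\Lambda_{M,N}$ be the span of the $P_\lambda$ such that
$(M+1,N+1)\notin\lambda$. Then $\phi(f)=0$ if and only if
$\langle f,\Lambda_{M,N}\rangle=0$.
\end{lemma}
\pf We have $\phi(f)=\langle f,\prod_{i,j}(1+x_iz_j)^{a_i}\rangle$. Up to sign, the
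coefficients of the monomials in $x$ in this product are the functions
\[
F_\gamma=e_{k_1}\cdots e_{k_N}g_{l_1}\cdots g_{l_M},\qquad
\gamma=(k_1,\dots,k_N,l_1,\dots,l_M).
\]
They lie in $\Lambda_{M,N}$ by (J2), and we must show that they span it.

For a partition $\lambda$ without the box $(M+1,N+1)$, let $\gamma(\lambda)$ list the
lengths of its first $N$ columns, followed by the $M$ row lengths of the remaining
diagram. This sequence determines $\lambda$. If $\mu$ is built from $N$ vertical strips
and then $M$ horizontal strips, of sizes $\gamma(\lambda)$, then
$\gamma(\mu)\ge\gamma(\lambda)$ lexicographically. Moreover $\lambda$ itself can be built
in exactly one such way. By (J2), the matrix expressing the $F_{\gamma(\lambda)}$ in the
$P_\mu$ is triangular with nonzero diagonal. \qed

\section{Null vectors in the vertex algebras $\cW(N-\theta M)$}\label{null}

Put
\[
E_i(s)=\exp\sum_{k\ge1}\frac{J_i(-k)}{k}\,p_k(s),\qquad G_i(s)=E_i(s+1)^{-1}E_i(s),
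\]
\begin{equation}\label{T}
T_q(s)=G_q(s+q-1)\cdots G_2(s+1)G_1(s).
\end{equation}
Here the $J_i(-k)$ are treated as commuting variables. So $T_q(s)$ is a matrix indexed by
partitions, whose $(\lambda,\mu)$ entry is a vector of weight $|\lambda|-|\mu|$ in
$\cH_q$. We postpone the proof of the next lemma to Section \ref{proof}.

\begin{lemma}\label{key}
If $\theta\notin\Q$, then all entries of $T_q(s)$ belong to $W_q$, for every $s\in\C$.
\end{lemma}

The $i$-th factor in (\ref{T}) involves only $J_i$, has constant term $1$, and depends
polynomially on $i$, $s$ and $\theta$. Hence, in the basis $m_\lambda$, the coefficient
of each power of $s$ in each entry of $T_q(s)$ is a polynomial family. By Lemmas
\ref{poly} and \ref{key}, the matrices $T_q(s)$ interpolate to a matrix $T_\nu(s)$ with
entries in $\cW[s]$. For $f\in\Lambda$ define
\[
v_f=\langle f,\,T_\nu(0)\,1\rangle\in\cW .
\]
If $f$ is homogeneous of degree $d$, then $v_f$ has weight $d$. For example,
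\[
v_{e_1}=U_1,\qquad v_{e_2}=U_2-(\nu-1)DU_1,\qquad v_{e_1^2}=(U_1)_{(-1)}U_1+\theta DU_1 .
\]

Let $\sigma:\cW\to\C[\nu,\theta]\otimes\Lambda$ be the $\C[\nu,\theta]$--linear map which
sends a PBW monomial to $e_{k_1}\cdots e_{k_l}$ if all $m_j$ vanish, and to $0$ otherwise.

\begin{proposition}\label{symbol}
We have $\sigma(v_f)=f$ for every $f\in\Lambda$.
\end{proposition}
\pf By interpolation we may work in $W_q$ with $q$ large. There $\sigma$ is the
substitution $J_i(-1)=x_i$, $J_i(-k)=0$ for $k\ge2$, followed by the identification of
symmetric polynomials in $x$ with symmetric functions. It turns $E_i(s)$ into
$\exp(x_ip_1(s))$. Since $p_1(s)=\sum_j(z_j^2\partial_j-sz_j)$,
\[
\exp(xp_1(s))F=\prod_j(1-xz_j)^s\,F\Big(\frac{z_1}{1-xz_1},\frac{z_2}{1-xz_2},\dots\Big).
\]
It follows that $\exp(-xp_1(s+1))\exp(xp_1(s))$ is multiplication by $\prod_j(1+xz_j)$.
So $T_q(0)1$ becomes $\prod_{i,j}(1+x_iz_j)=\sum_\lambda e_\lambda(x)m_\lambda(z)$, whose
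pairing with $f$ is $f(x)$. \qed

\begin{theorem}\label{nullthm}
Let $\nu=N-\theta M$ and $f\in\Lambda$.

{\rm(1)} For every $\theta\ne0,1$,
\[
\Phi(v_f)=\big\langle f,\ E_n(\nu_n)^{-1}E_n(\nu_{n-1})\cdots
E_1(\nu_1)^{-1}E_1(\nu_0)\,1\big\rangle .
\]

{\rm(2)} If $\theta$ is regular and $\phi(f)=0$, then $\Phi(v_f)=0$.
\end{theorem}
\pf (1) Grouping the factors of (\ref{T}) and interpolating, we get
\[
\delta\,T_\nu(0)=T_{a_n}(\nu_{n-1})\cdots T_{a_2}(\nu_1)T_{a_1}(\nu_0),
\]
where the entries of $T_{a_i}$ lie in the $i$-th tensor factor. So it suffices to prove
that $\rho_aT_a(s)=E(s+a)^{-1}E(s)$. We have
\[
k\,\partial G_i(s)/\partial J_i(-k)=G_i(s)p_k(s)-p_k(s+1)G_i(s).
\]
When $(U_1)_{(k)}$ is applied to (\ref{T}), the resulting sum telescopes. After
interpolation,
\[
(U_1)_{(k)}T_a(s)=\beta\big(T_a(s)p_k(s)-p_k(s+a)T_a(s)\big)\qquad(k\in\N).
\]
Thus $X=\rho_aT_a(s)$ satisfies $k\,\partial X/\partial J(-k)=Xp_k(s)-p_k(s+a)X$ and
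$X|_{J=0}=1$. These conditions determine $X$ by induction on the weight, and
$E(s+a)^{-1}E(s)$ satisfies them.

(2) Let $\square_0=(1,1)$. Let $\square_i$ be the box to the right of $\square_{i-1}$ if
$a_i=1$, and the box below it if $a_i=-\theta$. Then $c(\square_i)=\nu_i$ and
$\square_n=(M+1,N+1)$. Let $\Lambda^{(i)}$ be the span of the $P_\lambda$ with
$\square_i\notin\lambda$. We have
\[
1\in\Lambda^{(0)}\subset\Lambda^{(1)}\subset\dots\subset\Lambda^{(n)}=\Lambda_{M,N}.
\]
By Lemma \ref{content}, the operators $p_k(\nu_i)$ never add the box $\square_i$, so they
preserve $\Lambda^{(i)}$. Therefore the series paired with $f$ in (1) has all its
coefficients in $\Lambda_{M,N}$. Now apply Lemma \ref{hook}. \qed

\begin{remark}
For regular $\theta$, the kernel of $\phi$ begins with one element $f$ of degree
$(M+1)(N+1)$, attached to the rectangular diagram. The description of the vacuum module
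by plane partitions \cite{P2} indicates that, for generic $\theta$, the maximal ideal of
$\cW(N-\theta M)$ is generated by its one-dimensional component of this weight. Whenever
this is so, $v_f$ is a generator and $Y$ is simple. We do not use this below.
\end{remark}

\section{Irreducible modules for the corner vertex algebras $Y_{0,M,N}$}

We have $A(\cH)=\C[x_1,\dots,x_n]$, where $x_i=[J_i(-1)\vac]$. The class of a vector is
the eigenvalue of its zero mode on the top vector of a Fock module. It is found by
substituting $x_i/z$ for $J_i(z)$. So the classes $u_k\in A(\cH)$ of the vectors
$\Phi(U_k)$ are given by
\begin{equation}\label{uk}
\sum_{k\ge0}u_kz^{-k}\partial^{\nu-k}
=(z^{-x_n}\partial^{a_n}z^{x_n})\cdots(z^{-x_1}\partial^{a_1}z^{x_1}),\qquad\nu=\nu_n .
\end{equation}
Thus $u_k$ is a polynomial in $x$ and $\theta$, equal to $\phi(e_k)$ up to terms of lower
degree in $x$. Let $\eta:\Lambda\to\C[x_1,\dots,x_n]$ be the homomorphism with
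$\eta(e_k)=u_k$.

\begin{lemma}\label{comm}
The algebra $A(\cW)$ is commutative. If $w\in\cW$ has weight $d$, then $[w]$ is the image
under $e_k\mapsto[U_k]$ of an element of $\C[\nu,\theta]\otimes\Lambda$ which equals
$\sigma(w)$ up to terms of degree less than $d$.
\end{lemma}
\pf By (\ref{zhu}) and induction on $d$, the class $[w]$ is a
$\C[\nu,\theta]$--combination of ordered products $[U_{k_1}]*\dots*[U_{k_l}]$ of weight
at most $d$, and the part of weight $d$ is given by $\sigma(w)$. Write the commutator of
$[U_i]$ and $[U_j]$ as such a combination, and apply $\Phi$ with $M=0$ and $N$ large. The
algebra $A(\cH)$ is commutative, and $u_1,\dots,u_N$ are algebraically independent in
this case. So all coefficients vanish by interpolation. \qed

\medskip
In particular, $e_k\mapsto[\Phi(U_k)]$ defines a surjection $\Lambda\to A(Y)$. Its
composition with $A(Y)\to A(\cH)$ is $\eta$.

\begin{proposition}\label{inj}
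{\rm(1)} If $\theta$ is regular, then the maps $A(Y)\to A(\cH)$ and $R(Y)\to R(\cH)$ are
injective.

{\rm(2)} Let $g\in\C[\theta]\otimes\Lambda$ satisfy $\eta(g)=0$ identically in $\theta$.
Then $g$ vanishes in $A(Y)$ for every $\theta\ne0,1$.
\end{proposition}
\pf (1) Suppose that $\eta(g)=0$, and let $f$ be the component of $g$ of highest degree.
Then $\phi(f)=0$, so $\Phi(v_f)=0$ by Theorem \ref{nullthm}. By Proposition \ref{symbol}
and Lemma \ref{comm}, the class $[v_f]$ is represented by an element $g'$ with highest
component $f$. This element vanishes in $A(Y)$. Hence $\eta(g-g')=0$, and induction on
the degree shows that $g$ vanishes in $A(Y)$.

Similarly, $R(Y)$ is a quotient of $\Lambda$ in which the class of $\Phi(w)$ is the image
of $\sigma(w)$. The composite map $\Lambda\to R(\cH)=\C[x_1,\dots,x_n]$ is $\phi$. If
$\phi(f)=0$, then $f=\sigma(v_f)$ vanishes in $R(Y)$.

(2) Now the highest component $f\in\C[\theta]\otimes\Lambda$ satisfies $\phi(f)=0$ for all
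$\theta$. The vector $\Phi(v_f)$ is polynomial in $\theta$ by Theorem \ref{nullthm}(1),
and it vanishes for regular $\theta$. So it vanishes for all $\theta\ne0,1$. Lemma
\ref{comm} gives $g'\in\C[\theta]\otimes\Lambda$, with highest component $f$, which
vanishes in $A(Y)$ for all these $\theta$. Then $\eta(g-g')=0$ identically, and we
conclude by induction as before. \qed

\medskip
It is convenient to change the generators. Define series in $\tau^{-1}$ by
\[
S(\tau)=\sum_{k\ge0}\frac{e_k}{(\tau-\nu+1)\cdots(\tau-\nu+k)},\qquad
\psi(\tau)=\frac{\tau}{\tau-\nu}\cdot\frac{S(\tau)}{S(\tau-1)} .
\]
Then $\psi(\tau)=1+\nu\tau^{-1}+\sum_{k\ge1}\psi_k\tau^{-k-1}$, where $\psi_k+ke_k$ is a
polynomial in $\nu,e_1,\dots,e_{k-1}$. So the $\psi_k$ freely generate $\Lambda$. An
irreducible $Y$--module is therefore determined by the value of $\psi(\tau)$ on its top
level. We call this value its \emph{highest weight}.

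\begin{lemma}\label{psi}
Put $b_i=\nu_i-x_i$. Then $\eta(\psi(\tau))$ equals
\[
\psi_{\theta,b}(\tau)=\prod_{i=1}^n\frac{\tau-b_i+a_i}{\tau-b_i}.
\]
\end{lemma}
\pf Formula (\ref{uk}) makes sense for arbitrary $a_i$, and the coefficients of both
series are polynomials in the $a_i$ and $x_i$. So we may assume that $a_i\in\N$. Applying
(\ref{uk}) to $z^\tau$ gives
\[
\tau(\tau-1)\cdots(\tau-\nu+1)\,\eta(S(\tau))=\prod_{i=1}^n\prod_{j=1}^{a_i}(\tau-b_i+j).
\]
Divide this by the same identity with $\tau-1$ in place of $\tau$. \qed

\medskip
Taking the logarithm of $\psi_{\theta,b}$ and using Proposition \ref{inj}(1), we obtain:

\begin{corollary}\label{zhuY}
Let $\theta$ be regular. Then $A(Y_{0,M,N})$ is isomorphic to the subalgebra of
$\C[b_1,\dots,b_n]$ generated by the polynomials
\[
\sum_{i=1}^n\big(b_i^k-(b_i-a_i)^k\big),\qquad k\in\N,
\]
and $R(Y_{0,M,N})$ is isomorphic to the algebra generated by the deformed Newton sums
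$\sum_ia_ix_i^k$, $k\in\N$.
\end{corollary}

It remains to solve the equations. The point is that no new solutions arise when some of
the $b_i$ go to infinity.

\begin{lemma}\label{closed}
Let $\theta_0\in\C$ and $\xi\in1+\tau^{-1}\C[[\tau^{-1}]]$. Suppose that $\theta_0$ and the
coefficients of $\xi$ satisfy every polynomial relation which holds identically between
$\theta$ and the coefficients of $\psi_{\theta,b}$. Then $\xi=\psi_{\theta_0,b}$ for some
$b\in\C^n$.
\end{lemma}
\pf Put $y=\tau^{-1}$ and fix $K>n$. The Zariski closure of the image of a polynomial map
equals its Euclidean closure. So there is a sequence of points $(\theta,b)$ along which
$\theta\to\theta_0$ and $\psi_{\theta,b}\to\xi$ modulo $y^{K+1}$. Passing to a
subsequence, we may assume that $b_i\to\infty$ for $i$ in a set $I$, and that the other
$b_i$ converge.

Let $1+\sum_kd_ky^k$ be the product of the factors of $\psi_{\theta,b}$ with $i\in I$. The
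product of the other factors converges to an invertible series, so $d_1,\dots,d_K$
converge. The series
\[
\prod_{i\in I}(y-b_i^{-1})\cdot\Big(1+\sum_kd_ky^k\Big)
\]
is a polynomial of degree at most $|I|$. Its coefficient of $y^{k+|I|}$ shows that
$d_k\to0$ for $1\le k\le K-n$. Since $d_1=\sum_{i\in I}a_i$, this sum vanishes at
$\theta_0$. Hence we can choose new, finite values $b_i$, $i\in I$, for which the
corresponding factors of $\psi_{\theta_0,b}$ telescope to $1$.

Thus the set of $b\in\C^n$ with $\psi_{\theta_0,b}\equiv\xi$ modulo $y^{K-n+1}$ is
nonempty. These sets are Zariski closed and decrease with $K$, so they have a common
point. \qed

\begin{theorem}\label{main}
Let $\theta\in\C\setminus\{0,1\}$. Taking the highest weight is a bijection from the
isomorphism classes of irreducible $Y_{0,M,N}$--modules onto the set
\[
\Big\{\ \prod_{i=1}^{N}\frac{\tau-b_i+1}{\tau-b_i}
\prod_{i=N+1}^{N+M}\frac{\tau-b_i-\theta}{\tau-b_i}\ \Big\vert\ b\in\C^{N+M}\Big\}.
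\]
In particular, every irreducible $Y_{0,M,N}$--module is a subquotient of a Fock module.
\end{theorem}
\pf By Lemma \ref{psi}, the top vector of a Fock module generates a $Y$--module whose
irreducible quotient has highest weight $\psi_{\theta,b}$, and every $b$ occurs.
Conversely, by Proposition \ref{inj}(2), the value of $\psi(\tau)$ under any character of
$A(Y)$ satisfies the hypothesis of Lemma \ref{closed}. \qed

\section{The vertex algebras $W_{1+\infty,-N}$, for $N\in\N$}

Let $\mathcal S$ be the Weyl vertex algebra with generators $\gamma_i$ of weight $1$ and
$\gamma_i^*$ of weight $0$, where $1\le i\le N$ and
$[\gamma_i^*(m),\gamma_j(l)]=\delta_{ij}\delta_{m+l,0}$. Put
\[
B_{p,q}=-\sum_{i=1}^N(D^p\gamma_i)_{(-1)}D^q\gamma_i^*\qquad(p,q\in\Z_+).
\]
Kac and Radul \cite{KR} proved that the simple vertex algebra $V=W_{1+\infty,-N}$ is
isomorphic to $\mathcal S^{GL_N}$, with the standard generators $J^k$ corresponding to
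$B_{0,k}$. The algebra $A(V)$ is a quotient of $\C[w_0,w_1,\dots]$, where
$w_k\mapsto[J^k]$ (cf. \cite{FKRW,L1}). Highest weights are recorded by the series
\[
\Delta(x)=\sum_{k\ge0}w_k\frac{(e^x-1)^k}{k!}=\sum_{k\ge0}h_k\frac{x^k}{k!},
\]
which also defines new free generators $h_k$. By \cite[Theorem 5.2]{A1}, for all
$s_i,t_i\in\C$ there is an irreducible $V$--module with
\begin{equation}\label{adam}
\Delta(x)=-\sum_{i=1}^N\Big(\frac{e^{s_ix}-1}{e^x-1}+t_ie^{s_ix}\Big).
\end{equation}
So (\ref{adam}) defines a homomorphism $A(V)\to\C[s_1,\dots,s_N,t_1,\dots,t_N]$.
Conjecture 5.1 of \cite{A1} states that there are no other irreducible modules.

\begin{lemma}\label{minors}
Give each $h_k$ degree $1$. For every minor $F$ of size $N+1$ of the Hankel matrix
$(h_{p+q})_{p,q\ge0}$ there is a polynomial $F'$ of degree at most $N$ such that $F+F'$
vanishes in $A(V)$.
\end{lemma}
\pf Let $\ell$ be the linear map on $\C[s]$ with $\ell(s^k)=h_k$, and write
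$(s)_k=s(s-1)\cdots(s-k+1)$. Then $w_k=\ell((s)_k)$. Since
$DB_{p,q}=B_{p+1,q}+B_{p,q+1}$ and $\wt B_{p,q}=p+q+1$, formula (\ref{zhu}) and induction
on $p$ show that $[B_{p,q}]$ is represented by
\[
\ell_{p,q}=\ell\big((-s-1)_p\,(s)_q\big).
\]
The matrix $(\ell_{p,q})$ arises from $(h_{p+q})$ by invertible triangular row and column
operations. So it suffices to treat its minors.

Let $V^{(m)}$ be the span of the normally ordered products of at most $m$ vectors
$B_{p,q}$. The span of $\vac$ and the $B_{p,q}$ is closed under nonnegative products, so
$(B_{p,q})_{(j)}$ preserves $V^{(m)}$ for $j\ge0$. By (\ref{zhu}) and induction, the class
of a normally ordered product of $m$ vectors $B_{p,q}$ is represented by the product of the
corresponding $\ell_{p,q}$ plus terms of degree less than $m$.

We now use the determinantal relations of \cite{L1}. Filter $\mathcal S$ by the number of
factors. The associated graded algebra is a polynomial ring. By the first fundamental
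theorem for $GL_N$, the space of invariants of degree at most $2m+1$ is $V^{(m)}$. The
symbols of the $B_{p,q}$ form a matrix of rank $N$. Hence every normally ordered minor of
size $N+1$ of $(B_{p,q})$ belongs to $V^{(N)}$. Taking classes in $A(V)$ proves the lemma.
\qed

\begin{proposition}\label{zhuW}
The algebra $A(W_{1+\infty,-N})$ is isomorphic to the subalgebra of $\C[s,t]$ generated by
the Taylor coefficients of the series {\rm(\ref{adam})}.
\end{proposition}
\pf Let $g\in\C[h_0,h_1,\dots]$ map to zero in $\C[s,t]$, and let $f$ be its component of
highest degree. Taking the terms of highest degree in $t$, we see that $f$ vanishes under
$h_k\mapsto\sum_{i=1}^Nt_is_i^k$. Choose $d\ge2N$ with $f\in\C[h_0,\dots,h_d]$. Then $f$
vanishes on the variety of $N$--secant planes to the rational normal curve of degree $d$.
The homogeneous ideal of this variety is generated by the Hankel minors of size $N+1$ (cf.
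\cite[Section 4]{E}). By Lemma \ref{minors}, some polynomial with highest component $f$
vanishes in $A(V)$. Subtracting it from $g$ and using induction on the degree, we conclude
that $g$ vanishes in $A(V)$. \qed

\begin{theorem}\label{mainW}
The highest weights of the irreducible $W_{1+\infty,-N}$--modules are exactly the series
\[
\Delta(x)=-\sum_{i=1}^N\frac{e^{s_ix}-1}{e^x-1}-y(x),
\]
where $s_1,\dots,s_N\in\C$ and $y$ is any solution of
$\prod_{i=1}^N\big(\frac{d}{dx}-s_i\big)y=0$.
\end{theorem}
\pf Put $y_k=\sum_it_is_i^k$ and
$\mathcal B=\C[s_1,\dots,s_N,y_0,\dots,y_{N-1}]\subset\C[s,t]$. Since the Vandermonde
determinant is nonzero, $\mathcal B$ is a polynomial ring in these $2N$ generators. The
series $y(x)=\sum_ky_kx^k/k!$ satisfies the differential equation of the theorem. So all
$y_k$ lie in $\mathcal B$, and the characters of $\mathcal B$ correspond to the pairs
$(s,y)$ in the statement. By Proposition \ref{zhuW}, $A(V)$ is a subalgebra of
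$\mathcal B$. It suffices to show that $\mathcal B$ is a finite $A(V)$--module, since then
every character of $A(V)$ extends to $\mathcal B$.

Grade $\mathcal B$ by $\deg s_i=1$ and $\deg y_k=k+1$. The highest component of the image
of $-h_k$ is $y_k+\sum_is_i^{k+1}/(k+1)$. At a common zero of these elements,
\[
xy(x)+\sum_{i=1}^Ne^{s_ix}=N.
\]
Here $y(x)=\sum_sQ_s(x)e^{sx}$ with polynomials $Q_s$. If a number $s\ne0$ occurred $m>0$
times among the $s_i$, we would get $xQ_s(x)+m=0$, which is impossible. So all $s_i$
vanish, and then $y=0$. The highest components therefore generate an ideal of finite
codimension. By induction on the degree, any graded complement of this ideal generates
$\mathcal B$ as an $A(V)$--module. \qed

\begin{corollary}
For $N\ge2$, the family {\rm(\ref{adam})} does not contain all irreducible
$W_{1+\infty,-N}$--modules.
\end{corollary}
\pf Take all $s_i=0$ and $y(x)=x$, so that $\Delta(x)=-x$. For a series (\ref{adam}), the
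function $(e^x-1)\Delta(x)$ is a combination of exponentials with constant coefficients.
The function $x(e^x-1)$ is not. \qed

\begin{remark}
For $N=1$ we have $(e^x-1)\Delta(x)-1=(t-1)e^{sx}-te^{(s+1)x}$. So there are two adjacent
labels with sum $-1$. This is the pattern of the weights $t\omega_i+(-1-t)\omega_{i+1}$
which were obtained in \cite{AP} from a determinant of size two.
\end{remark}

\section{Proof of Lemma \ref{key}}\label{proof}

Fix $r\in\N$ and consider the differential operator
\[
L(z_1)\cdots L(z_r)\vac=\sum_{k_1,\dots,k_r}U_{k_1}(z_1)\cdots U_{k_r}(z_r)\vac\
\partial_1^{q-k_1}\cdots\partial_r^{q-k_r}.
\]
In each conformal weight, its coefficients are expansions of rational functions with values
in $W_q$, and we identify them with these functions. We shall recover the entries of
$T_q(s)$ by applying this operator to Jack polynomials.

The factors $\partial_j+J_i(z_j)$ and $\partial_{j'}+J_{i'}(z_{j'})$ commute if $i\ne i'$
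and $j\ne j'$. So the factors can be grouped according to $i$. A \emph{matching} of a set
is a collection of disjoint two-element subsets. Put
\[
H=\sum_\pi\ \prod_{\{j,l\}\in\pi}\frac{\beta}{(z_j-z_l)^2}\prod_{m\ {\rm unmatched}}\partial_m,
\qquad E_i=\exp\sum_{k\ge1}\frac{J_i(-k)}k\,p_k,
\]
where $\pi$ runs over the matchings of $\{1,\dots,r\}$. Wick's theorem gives
\[
(\partial_1+J_i(z_1))\cdots(\partial_r+J_i(z_r))\vac=E_i^{-1}HE_i .
\]
Set $\widetilde H=\Omega^{-\theta}H\Omega^\theta$. Conjugation by $\Omega^\theta$ preserves
operators with rational coefficients. Hence, in each weight, the operator
\begin{equation}\label{prod}
\mathcal L=(E_q^{-1}\widetilde HE_q)\cdots(E_1^{-1}\widetilde HE_1)
\end{equation}
has rational coefficients with values in $W_q$.

Next we compute $\widetilde H$. For $I\subset\{1,\dots,r\}$ let
$\partial_I=\prod_{m\in I}\partial_m$, and let $A_m=\partial_m\log\Omega$. For $j\ne l$ we
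have $\partial_j\partial_l\log\Omega=(z_j-z_l)^{-2}$, and the derivatives of $\log\Omega$
in three distinct variables vanish. Therefore
\begin{equation}\label{match}
\Omega^{-\theta}\partial_I(\Omega^\theta)=
\sum_\pi\ \prod_{\{j,l\}\in\pi}\frac{\theta}{(z_j-z_l)^2}\prod_{m\ {\rm unmatched}}\theta A_m,
\end{equation}
where $\pi$ runs over the matchings of $I$. By the Leibniz rule, the coefficient of
$\partial_{I^c}$ in $\widetilde H$ is the same sum, with each numerator $\theta$ replaced
by $\theta+\beta=\theta^2$. By (\ref{match}) with $\theta=1$, this coefficient equals
$\theta^{|I|}\Omega^{-1}\partial_I(\Omega)$. Since $\Omega=\det(z_i^{r-j})$, it follows that
\[
e_r\widetilde H=\Omega^{-1}\det\big(z_i^{r-j}(z_i\partial_i+\theta(r-j))\big).
\]
Now (J3) shows that, for $t\in\N$ and $\lambda$ with at most $r$ rows,
\[
\widetilde H(e_r^tP_\lambda)=\prod_{i=1}^r\big(t+\lambda_i+\theta(r-i)\big)\,e_r^{t-1}P_\lambda .
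\]

Put $s=-t-1-\theta(r-1)$ and $\kappa_t=\prod_{i=1}^r(t+\theta(r-i))$. Then
$c(i,j)-s=t+j+\theta(r-i)$. As $\theta\notin\Q$, the number $\kappa_t$ is nonzero and the
operators $C_s$, $C_{s+1}$ are invertible. The product of the ratios
$(c(\square)-s)/(c(\square)-s-1)$ telescopes along each row of $\lambda$, and we obtain
\[
\widetilde H(e_r^tF)=\kappa_t\,e_r^{t-1}\,C_{s+1}^{-1}C_sF
\]
for every symmetric polynomial $F$. Lemma \ref{content} gives $C_sE_i=E_i(s)C_s$. Thus
\[
E_i^{-1}\widetilde HE_i(e_r^tF)=\kappa_t\,e_r^{t-1}\,C_{s+1}^{-1}G_i(s)C_sF .
\]
Replacing $t$ by $t-1$ replaces $s$ by $s+1$. So for $t\ge q$, formulas (\ref{T}) and
(\ref{prod}) imply
\[
\mathcal L(e_r^tP_\mu)=\kappa_t\kappa_{t-1}\cdots\kappa_{t-q+1}\
e_r^{t-q}\,C_{s+q}^{-1}T_q(s)C_sP_\mu .
\]

Each weight component of the left side takes values in $W_q$. The polynomials
$P_\lambda(z_1,\dots,z_r)$, for $\lambda$ with at most $r$ rows, are linearly independent.
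Hence the coefficient of each such $P_\lambda$ in $T_q(s)P_\mu$ belongs to $W_q$. This
coefficient is a polynomial in $s$, and we have treated infinitely many values of $s$, so
the conclusion holds for all $s$. Since $r$ was arbitrary, the lemma follows. \qed

\section{Conclusions}

We have lifted every relation between deformed Newton sums to a null vector of
$\cW(N-\theta M)$, for regular $\theta$. The images of these vectors in Zhu's algebra cut
out exactly the highest weights of Fock modules. Because the vectors depend polynomially on
$\theta$, the classification of irreducible $Y_{0,M,N}$--modules extends to all
$\theta\ne0,1$.

For $W_{1+\infty,-N}$ the corresponding equations are deformed Hankel determinants. Their
solutions are the weights (\ref{adam}) together with the limits in which several exponents
$s_i$ collide. With \cite{FKRW}, this describes the irreducible $W_{1+\infty,c}$--modules
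for every central charge.

Three questions are not answered here. For negative rational $\theta$ we have found the
characters of $A(Y_{0,M,N})$, but not the algebra itself. When $Y_{0,M,N}$ is not simple,
Theorem \ref{main} gives only a necessary condition on the highest weights of its simple
quotient. Finally, our construction does not cover $Y_{L,M,N}$ with $LMN\ne0$, where we
expect plane partitions to take the place of partitions.

\end{document}
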